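\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Levi}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Pluri-subharmonicity of extremal length]{A length--area proof of the pluri-subharmonicity of extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Su proved that extremal length functions are pluri-subharmonic on Teichm\"uller space. We derive their theorem from the definition of extremal length, by testing it on the flat metrics along a complex line in period coordinates. On this line the length of the curve is the modulus of an affine function, and the area has a non-degenerate maximum. No second variation formula is needed.
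\end{abstract}

\maketitle

\section{Introduction}

Let $\T(S)$ be the Teichm\"uller space of a closed oriented surface $S$ of genus $g\ge2$. Each essential simple closed curve $\gamma$, and more generally each measured foliation $\F$, has an extremal length function on $\T(S)$. These functions determine the Teichm\"uller distance \cite{Kerckhoff}. They need not be convex along Weil--Petersson geodesics \cite{Sagman}, but Liu and Su \cite{LS} showed that they are pluri-subharmonic. This paper gives a short proof of their results.

\subsection{Motivation and main results}
The two theorems are as follows.

\begin{theorem}[Liu--Su]\label{thm:WP}
Suppose that $\Ext_\gamma$ is smooth near $X\in\T(S)$, and let $\mu\neq0$ be a tangent vector at $X$. If $\Gamma_1,\Gamma_2$ are the Weil--Petersson geodesics leaving $X$ with velocities $\mu$ and $i\mu$, then
\[
\frac{d^2}{dt^2}\Big|_{t=0}\Ext_\gamma(\Gamma_1(t))+\frac{d^2}{dt^2}\Big|_{t=0}\Ext_\gamma(\Gamma_2(t))>0 .
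\]
\end{theorem}

\begin{theorem}[Liu--Su, Miyachi]\label{thm:main}
For every non-zero measured foliation $\F$, the functions $\log\Ext_\F$ and $\Ext_\F$ are pluri-subharmonic on $\T(S)$. For a simple closed curve $\gamma$, the function $\Ext_\gamma$ is real analytic and strictly pluri-subharmonic on an open dense set.
\end{theorem}

The assertion about the logarithm is Miyachi's \cite{Miyachi}.

Extremal length is a supremum of ratios $\text{length}^2/\text{area}$. To bound its Laplacian from below, one good family of competitors is therefore enough. Through a generic point $X$, in any direction, we find a holomorphic disk $t\mapsto X_t$ and flat metrics on the $X_t$ which give
\[
\Ext_\gamma(X_t)\ \ge\ \frac{|\lambda_0+t\lambda_1|^2}{\Ext_\gamma(X)-c|t|^2},\qquad c>0,
\]
with equality at $t=0$. The logarithm of the right side is strictly subharmonic, and this is the whole mechanism.

\subsection{Remarks on earlier work}
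Liu and Su compute the second variation of the energy of harmonic maps to an $\mathbb R$-tree. The closest proof to ours is that of Miyachi \cite{Miyachi}, who also uses period coordinates. He differentiates the family of extremal differentials and obtains an exact formula for the Levi form at generic points, for punctured surfaces as well. Our competitors are not required to be extremal for $t\ne0$. This costs us the exact formula, but removes the computation.

The tools are known. Periods on the double cover go back to Douady and Hubbard \cite{DH}. For Lemma \ref{lem:slices}, see Kahn and Wright \cite{KW} on the first slice and \cite{HM,Masur,Miyachi} on the second. The signature of the area form was used by Mondello \cite{Mondello} to control complex Hessians on strata. Comparison with a supporting function is a classical device \cite{Ahlfors38}, and the approximation in \S\ref{sec:pluri} is taken from \cite{LS}. Our contribution is the inequality above and the proof based on it.

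Theorem \ref{thm:WP} concerns every point of smoothness, generic or not. To obtain it as stated, we also show that all such points are generic (Proposition \ref{prop:smooth}). We have not found this fact in the literature; regularity is discussed in \cite[\S4]{LS} and \cite[\S2.2]{Sagman}. It is not needed for Theorem \ref{thm:main}, nor for Theorem \ref{thm:WP} at the points covered by Miyachi's formula.

\subsection{Organization of the paper}
Background is collected in \S\ref{sec:pre}. The main inequality is proved in \S\ref{sec:second}, and the set of generic points is studied in \S\ref{sec:reg}. The two theorems are deduced in \S\ref{sec:pluri}. In \S\ref{sec:app} we recover Miyachi's stronger theorem on $1/\Ext_\F$.

\section{Preliminaries}\label{sec:pre}

The \emph{Levi form} of a $C^2$ function $f$ on a complex manifold is
\[
\Levi f(v)=\partial_t\partial_{\bar t}(f\circ\varphi)(0),
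\]
where $\varphi$ is any holomorphic disk with $\varphi'(0)=v$. The value does not depend on the choice of $\varphi$.

\subsection{Extremal length}
By definition,
\[
\Ext_\gamma(X)=\sup_\rho \frac{L_\rho(\gamma)^2}{\operatorname{Area}_\rho(X)},
\]
where $\rho$ runs over the conformal metrics of finite positive area and $L_\rho(\gamma)$ is the infimum of the lengths of curves isotopic to $\gamma$. A non-zero holomorphic quadratic differential $\Phi$ on $X$ gives the flat metric $|\Phi|^{1/2}$, of area $\|\Phi\|=\int_X|\Phi|$. Thus
\begin{equation}\label{eq:def}
\Ext_\gamma(X)\ge L_\Phi(\gamma)^2/\|\Phi\| .
\end{equation}
Closed geodesics of this metric minimize length in their homotopy classes \cite[\S17]{Strebel}.

\subsection{Measured foliations and quadratic differentials}
Let $\pi:Q(S)\to\T(S)$ be the holomorphic cotangent bundle. Its fiber $Q(X)$ is the space of holomorphic quadratic differentials on $X$, of dimension $3g-3$. The differentials with only simple zeros form an open dense set $\mathcal Q_1$.

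Let $\MF$ be the space of measured foliations up to isotopy and Whitehead moves. Weighted simple closed curves are dense in it \cite{FLP}. By Hubbard and Masur \cite{HM}, there is a unique $\Phi_\F(X)\in Q(X)$ with vertical foliation $\F$, and $(X,\F)\mapsto\Phi_\F(X)$ is a homeomorphism onto $Q(S)$. Moreover $\Ext_\F(X)=\|\Phi_\F(X)\|$, see \cite{Kerckhoff}. In particular extremal length is jointly continuous, and $\Ext_{a\gamma}=a^2\Ext_\gamma$.

Fix $\gamma$ and write $E=\Ext_\gamma$. The flat surface $\Phi_\gamma(X)$ is obtained by gluing up the boundary of a single cylinder with core $\gamma$:
\begin{equation}\label{eq:cyl}
C=\{x+iy:\ 0<x<1,\ y\in\mathbb R/\ell\mathbb Z\},\qquad \ell=E(X).
\end{equation}
The \emph{generic} points are those of the open set
\[
\T_\gamma=\{X\in\T(S):\Phi_\gamma(X)\in\mathcal Q_1\}.
\]

\subsection{Period coordinates}
For $0\ne\Phi\in Q(X)$, let $\widehat X\to X$ be the double cover, possibly disconnected, on which $\omega=\sqrt\Phi$ is a holomorphic $1$-form. Let $\widehat Z$ be the preimage of the zeros of $\Phi$. A function, form or class is \emph{odd} if the deck involution negates it.

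A \emph{stratum} consists of the differentials with prescribed orders of zeros, squares of $1$-forms being kept separate from non-squares. We use the following standard facts \cite{Veech,MS}. Each stratum is a complex manifold. After nearby double covers are identified with $\widehat X$, the map $\Phi'\mapsto[\sqrt{\Phi'}]$ is a holomorphic chart near $\Phi$, with values in the odd part of $H^1(\widehat X,\widehat Z;\mathbb C)$. For $\mathcal Q_1$ this space is the odd part of $H^1(\widehat X;\mathbb C)$, of dimension $6g-6$. Every other stratum has smaller dimension.

\begin{lemma}\label{lem:int}
If $\Phi=\Phi_\gamma(X)$, then the integral of $\Re\omega$ along any loop in $\widehat X$, or any path with endpoints in $\widehat Z$, is an integer.
\end{lemma}

\begin{proof}
On the two lifts of $C$ we have $\Re\omega=\pm dx$. The function $\pm x$ modulo $\mathbb Z$, extended by $0$ off these lifts, is a primitive $\widehat X\to\mathbb R/\mathbb Z$ of $\Re\omega$ which vanishes on $\widehat Z$.
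\end{proof}

\section{A lower bound for the second variation}\label{sec:second}

Let $X\in\T_\gamma$ and $\Phi=\Phi_\gamma(X)$. We identify a neighborhood of $\Phi$ in $Q(S)$ with a neighborhood of $[\omega]$ in $H$, the odd part of $H^1(\widehat X;\mathbb C)$. In this chart the area is the Hermitian form
\[
A(\beta)=\frac i4\int_{\widehat X}\beta\wedge\bar\beta ,\qquad\text{and}\qquad A(\bar\beta)=-A(\beta).
\]
Let $H_{\mathbb R}\subset H$ be the real classes, and let $K=\ker d\pi_\Phi\subset H$ be the tangent space to the fiber $Q(X)$. Differentiating $\sqrt{\Phi+s\Psi}$ at $s=0$ shows that $K$ consists of the classes of the forms $\eta=\Psi/2\omega$ with $\Psi\in Q(X)$. These forms are holomorphic on $\widehat X$, because at a branch point $\omega$ vanishes to order two and the lift of $\Psi$ to order at least two.

\begin{lemma}\label{lem:slices}
The restriction of $\pi$ to either of the slices $[\omega]+\overline K$ and $[\omega]+iH_{\mathbb R}$ has invertible derivative at $[\omega]$.
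\end{lemma}

\begin{proof}
The form $A$ is positive definite on $K$, negative definite on $\overline K$, and zero on $iH_{\mathbb R}$. So $\overline K$ and $iH_{\mathbb R}$ each meet $K$ only in $0$. Both have real dimension $6g-6$, as does $\T(S)$.
\end{proof}

\begin{theorem}\label{thm:generic}
On $\T_\gamma$ the function $E$ is real analytic, and the Levi forms of $\log E$ and $E$ are positive definite.
\end{theorem}

\begin{proof}
By continuity and Lemma \ref{lem:int}, the section $\Phi_\gamma$ takes its values near $X$ in $[\omega]+iH_{\mathbb R}$. It is thus the local inverse of $\pi$ on this slice. Hence it is real analytic, and so is $E=A\circ\Phi_\gamma$.

Let $v\neq0$ be a tangent vector at $X$. By Lemma \ref{lem:slices}, $v=d\pi([\bar\eta])$ for some odd holomorphic form $\eta\ne0$. For small $t\in\mathbb C$, let $\Phi_t=\omega_t^2$ be the differential with periods
\[
[\omega_t]=[\omega]+t[\bar\eta].
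\]
Then $X_t=\pi(\Phi_t)$ is a holomorphic disk tangent to $v$. Since $\omega\wedge\eta=0$,
\begin{equation}\label{eq:area}
\|\Phi_t\|=A(\omega+t\bar\eta)=\ell-|t|^2A(\eta).
\end{equation}

Let $\widehat\gamma$ be a lift of the core of $C$, and put $\lambda_0=\int_{\widehat\gamma}\omega$ and $\lambda_1=\int_{\widehat\gamma}\bar\eta$. Then $|\lambda_0|=\ell$. Flat cylinders persist under small deformations, so
\begin{equation}\label{eq:length}
L_{\Phi_t}(\gamma)=|\lambda_0+t\lambda_1| .
\end{equation}
Indeed, on an annulus around $\widehat\gamma$ the closed form $\Im\bigl(\omega_t/(\lambda_0+t\lambda_1)\bigr)$ has period zero. It has a primitive which is $C^1$-close to $\pm x/\ell$. A closed level curve of this primitive near $\widehat\gamma$ projects to a closed geodesic of $\Phi_t$ isotopic to $\gamma$, of length $|\lambda_0+t\lambda_1|$.

Inserting \eqref{eq:area} and \eqref{eq:length} in \eqref{eq:def} gives
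\begin{equation}\label{eq:support}
\log E(X_t)\ \ge\ \log|\lambda_0+t\lambda_1|^2-\log\bigl(\ell-|t|^2A(\eta)\bigr),
\end{equation}
with equality at $t=0$. The difference of the two sides has a minimum at $0$, so its Laplacian there is non-negative. The first term on the right is harmonic. Therefore
\begin{equation}\label{eq:levi}
\Levi(\log E)(v)\ \ge\ A(\eta)/\ell\ >\ 0 .
\end{equation}
Finally, $\Levi E=E\,\bigl(\Levi(\log E)+|\partial\log E|^2\bigr)$.
\end{proof}

\section{The smooth locus of extremal length}\label{sec:reg}

\begin{lemma}\label{lem:dense}
The open set $\T_\gamma$ is dense in $\T(S)$.
\end{lemma}

\begin{proof}
A stratum other than $\mathcal Q_1$ has complex dimension $d<6g-6$. Its points whose periods have integer real parts form countably many submanifolds of real dimension $d$. Their projections to $\T(S)$ have measure zero. By Lemma \ref{lem:int}, such projections cover the complement of $\T_\gamma$.
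\end{proof}

The rest of this section serves only to match the hypothesis of Theorem \ref{thm:WP}. We use Gardiner's formula \cite[Theorem 8]{Gardiner}, which says that $dE(\mu)=-2\Re\int_X\mu\,\Phi_\gamma(X)$. It shows that the section $\Phi_\gamma$ is smooth wherever $E$ is.

\begin{proposition}\label{prop:smooth}
If $E$ is smooth on an open set $U$, then $U\subset\T_\gamma$.
\end{proposition}

\begin{proof}
Suppose that $\Phi=\Phi_\gamma(X)$ has a multiple zero for some $X\in U$. We shall move a double zero horizontally and contradict Lemma \ref{lem:int}. Step 1 is the splitting of zeros used in \cite{HM,LS}, and the area estimate in Step 2 is a variant of Royden's \cite{Royden}.

\smallskip
\emph{Step 1. We may assume that $\Phi$ has a zero $p$ of order exactly two.}
Near a zero of order $k\ge3$, write $\Phi=-(d\,w^{(k+2)/2})^2$. For small $a>0$, cut out a fixed disk $|w|<r$ and glue in a disk with coordinate $z$ by
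\[
w=z(1-a/z)^{2/(k+2)} .
\]
The gluing map tends to the identity as $a\to0$, so the new surface $X_a$ lies in $U$ for small $a$. With $F=z^{k/2}(z-a)$ and $b=ka/(k+2)$, the differential extends over the new disk as
\[
-(dF)^2=-\tfrac14(k+2)^2\,z^{k-2}(z-b)^2\,dz^2 .
\]
The segment $[0,b]$ is vertical. The other $k+2$ vertical rays from $0$ and $b$ leave the disk, as it contains no geodesic loop. They lie in $\{\Im F=0\}$, so they leave along the $k+2$ old critical leaves. The vertical foliation has thus changed by a Whitehead move. Hence the new differential is $\Phi_\gamma(X_a)$, and it has a double zero at $b$.

\smallskip
\emph{Step 2. A deformation.}
Choose a smooth odd function $u$ on $\widehat X$ which equals $1$ and $-1$ near the two points over $p$, and vanishes near the rest of $\widehat Z$. Then $\nu=\bar\partial u/\omega$ is a smooth Beltrami differential on $X$, vanishing near the zeros. For small real $t$, let $X_t$ now be the surface with Beltrami coefficient $t\nu$, and put $\Phi_t=\Phi_\gamma(X_t)$. This family is smooth in $t$. On $\widehat X\setminus\widehat Z$, let $\dot\omega$ be the derivative at $t=0$ of $\omega_t=\sqrt{\Phi_t}$. We claim that
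\begin{equation}\label{eq:du}
\dot\omega=du .
\end{equation}
The form $\omega_t$ is closed and proportional to $dz+t\nu\,d\bar z$. So $\dot\omega$ is closed with $(0,1)$-part $\nu\omega=\bar\partial u$, and $\dot\omega-du$ is holomorphic off $\widehat Z$. Its periods are purely imaginary by Lemma \ref{lem:int}. If it is square integrable, it extends holomorphically to the closed surface $\widehat X$, and hence vanishes.

To check integrability, take small disjoint disks $D$ about the zeros, on which $\nu=0$. On each of them write
\[
\Phi_t=\bigl(z^k+t\psi(z)+O(t^2)\bigr)dz^2,\qquad h=\psi/z^k ,
\]
where $k$ is the order of the zero. The total area $E(X_t)$ is smooth in $t$, and so is the area outside the disks. Taking second differences gives
\[
\sum_D\int_D|z|^k\bigl(|1+th|+|1-th|-2\bigr)\,|dz|^2=O(t^2).
\]
The integrands are non-negative, so $\int_D|z|^k(\Im h)^2|dz|^2<\infty$ by Fatou's lemma. If $h$ has a pole at $0$, the means of $(\Im h)^2$ and $|h|^2$ over small circles are comparable. Thus in all cases $\dot\omega=\frac12hz^{k/2}dz$ is square integrable. This proves \eqref{eq:du}.

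\smallskip
\emph{Step 3. A period that moves.}
By \eqref{eq:du} we have $\psi=0$, so $|\Phi_t/dz^2-z^k|\le Mt^2$ on each $D$, for some $M>0$. For small $t>0$ let
\[
D_t=\{|z|^k\le2Mt^2\}\subset D .
\]
By Rouch\'e's theorem $D_t$ contains a zero of $\Phi_t$. In $D_t$ both $|\omega|$ and $|\omega_t|$ are $O(t)|dz|$, so their integrals along any segment in $D_t$ are $o(t)$. Along a radius of $D\setminus D_t$, continuing the square roots from $\partial D$, we have
\[
t^{-1}|\omega_t-\omega|\le Mt|z|^{-k/2}|dz|\le\sqrt{M}\,|dz| .
\]
By dominated convergence, the integral of $\omega_t-\omega$ along this radius is also $o(t)$.

Since $4g-4>2$, there is a zero $p'\ne p$. Join $p'$ to $p$ by a path that meets their two disks in radii and avoids the other disks. Lift it to a path $c$ which ends where $u=1$. Inside the two disks $D_t$, replace its ends by segments leading to zeros of $\Phi_t$, and call the result $c_t$. Using \eqref{eq:du} outside the disks and the last two estimates inside them, we get
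\[
\int_{c_t}\omega_t-\int_c\omega=t\int_c du+o(t)=t+o(t).
\]
By Lemma \ref{lem:int}, the real part of the left side is an integer. This is impossible for small $t>0$.
\end{proof}

\section{Pluri-subharmonicity of extremal length}\label{sec:pluri}

\subsection{Proof of Theorem \ref{thm:WP}}
By Proposition \ref{prop:smooth}, $X\in\T_\gamma$. The Weil--Petersson metric is K\"ahler \cite{Ahlfors61}, so its Christoffel symbols vanish at $X$ in suitable holomorphic coordinates centered at $X$. In these coordinates $\Gamma_1(t)=t\mu+O(t^3)$ and $\Gamma_2(t)=it\mu+O(t^3)$. The sum in the theorem therefore equals $4\Levi E(\mu)$, which is positive by Theorem \ref{thm:generic}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The assertion about $\gamma$ follows from Theorem \ref{thm:generic} and Lemma \ref{lem:dense}. For the other assertion, fix a closed coordinate ball $B\subset\T(S)$ and put
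\[
G=\{\F\in\MF:\ \Phi_\F(X)\in\mathcal Q_1\text{ for all }X\in B\}.
\]
This set is open, by continuity and the compactness of $B$. It contains the vertical foliation of every $\Phi\in\mathcal Q_1$ without vertical saddle connections, because such a foliation admits no Whitehead move. These $\Phi$ are dense in $Q(S)$, since $e^{i\theta}\Phi$ has a vertical saddle connection for only countably many $\theta$. Hence $G$ is dense.

Every $\F\ne0$ is therefore a limit of weighted curves $a_n\gamma_n\in G$. By Theorem \ref{thm:generic}, each $\log\Ext_{a_n\gamma_n}$ is pluri-subharmonic in the interior of $B$. These functions converge to $\log\Ext_\F$ uniformly on $B$. So $\log\Ext_\F$ is pluri-subharmonic, and so is its exponential. \qed

\section{An application}\label{sec:app}

Inequality \eqref{eq:support} also gives the stronger form of Miyachi's theorem for closed surfaces.

\begin{corollary}[Miyachi \cite{Miyachi}]
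For $\F\neq0$, the function $-1/\Ext_\F$ is pluri-subharmonic on $\T(S)$.
\end{corollary}

\begin{proof}
We use the notation of \S\ref{sec:second}. The two sides of \eqref{eq:support} have the same first derivative at $0$, so $|\partial\log E(v)|=|\lambda_1|/\ell$. Averaging the period of $\eta$ over the closed leaves of a lift of $C$, and applying the Cauchy--Schwarz inequality, we find
\[
|\lambda_1|^2=\Bigl|\int_C\frac\eta\omega\,dx\,dy\Bigr|^2\le\ell\,A(\eta).
\]
With \eqref{eq:levi}, this shows that $\Levi(-1/E)=\bigl(\Levi(\log E)-|\partial\log E|^2\bigr)/E\ge0$ on $\T_\gamma$. The approximation of \S\ref{sec:pluri} completes the proof.
\end{proof}

\end{document}
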